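\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\K{{\mathcal K}}
\def\RR{{\mathcal R}}
\def\HH{{\mathsf H}}
\def\area{{\mathfrak a}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\ud{\,\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Spectral heat content for arbitrary L\'evy processes:\\ rough sets and higher-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
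\maketitle

\begin{abstract}
We find the leading small-time term of the heat loss for every L\'evy process in $\R^d$, $d\ge2$, on a class of open sets that contains all bounded Lipschitz sets. Thus the dichotomy of Lee and Park holds without symmetry, a jump density, a scaling condition or $C^{1,1}$ regularity. On $C^{1,1}$ sets we expand the spectral heat content up to an error $o(t)$, again for every L\'evy process. The new coefficient is the sum of a renormalized nonlocal perimeter and an anisotropic curvature integral. For isotropic processes of unbounded variation we obtain a further term, proportional to the total mean curvature and to the mean area of the convex hull of a planar projection of the path. This gives three explicit terms for the fractional Laplacian of order $\alpha\in(1,2)$.
\end{abstract}

\section{Introduction}

Start a L\'evy process $X$ from Lebesgue measure on an open set $D\subset\R^d$ and kill it when it leaves $D$. The mass $Q_D^X(t)$ that is still alive at time $t$ is the spectral heat content (SHC). For Brownian motion in a $C^3$ domain, van den Berg and Le Gall \cite{BL} showed that the first two terms of the heat loss $|D|-Q_D^X(t)$ are given by the surface area and the total mean curvature. For jump processes in dimension $d\ge2$, attention has centred on the first term; see \cite{AV,GPS,KP,PS}.

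The results closest to ours are due to Lee and Park \cite{LP} and to Sarkar \cite{Sar}. Both concern bounded $C^{1,1}$ sets. Lee and Park consider symmetric processes whose Gaussian part is zero or non-degenerate and whose jump density is comparable near the origin to a radial function with a lower scaling property. They prove a dichotomy. If the variation is unbounded, the heat loss is asymptotic to a boundary integral of expected suprema. If it is bounded, the heat loss is asymptotically linear in $t$. Sarkar obtains the first alternative for isotropic, possibly non-Markovian, processes under a tail condition.

In this paper we remove all assumptions on the L\'evy process, relax those on the set, and compute the terms that follow the leading one. Here is a special case, proved in Section \ref{s:examples}.

\begin{example}\label{ex:intro}
Let $D$ be a bounded $C^{1,1}$ open set with outer normal $\nu$, and let $H$ be the sum of the principal curvatures of $\partial D$. Let $X$ have characteristic exponent $|\xi|^\alpha$, $1<\alpha<2$, and L\'evy measure $\Pi$. As $t\to0$,
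\begin{equation}\label{e:stable}
|D|-Q_D^X(t)=\frac{\alpha\,\Gamma(1-\frac1\alpha)}{\pi}\,|\partial D|\,t^{1/\alpha}
+\mathcal P_\alpha(D)\,t
-\frac{\int_{\partial D}H\ud S}{2\sin^2(\frac\pi\alpha)\,\Gamma(1+\frac2\alpha)}\,t^{2/\alpha}+o(t^{2/\alpha}),
\end{equation}
where
\[
\mathcal P_\alpha(D)=\int_{\R^d}\Big(|D\setminus(D-z)|-\int_{\partial D}\la z,\nu\ra^+\ud S\Big)\Pi(\mathrm dz).
\]
\end{example}

We make three contributions. First, Theorem \ref{t:1} proves the dichotomy for all L\'evy processes. Drift, singular or one-sided jump measures, and degenerate Gaussian parts are allowed. The set need only have inner Minkowski content equal to its perimeter. The proof also answers the question, raised in \cite{Sar}, whether the leading asymptotics persists for $C^{1,\kappa}$ boundaries with $\kappa<1$. Second, on the sets considered in \cite{LP}, Theorem \ref{t:2} replaces the two alternatives by a single expansion with error $o(t)$. It implies the $O(t)$ remainders conjectured by Acu\~na Valverde \cite{AV} for stable processes of index $\alpha\in[1,2)$. Third, Theorem \ref{t:3} identifies the mean curvature term for every isotropic L\'evy process of unbounded variation.

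Our proofs use no heat kernel estimates. The heat loss equals $\E F(K_t)$, where $K_t$ is the closed range of $X$ up to time $t$ and $F(K)$ is the volume of $\{x\in D:x+K\not\subset D\}$. We expand the deterministic functional $F$ for small $K$ and treat large jumps separately. For the third term we need an expansion around two-point sets, since a path with one dominant jump is close to such a set.

Volumes of this kind have a long history, going back to the work of Kac \cite{Kac} on Szeg\H{o}'s theorem. The first-order behaviour of $F(rK)$ for a fixed $K$ is due to Chambolle, Lisini and Lussardi \cite{CLL} and to Kiderlen and Rataj \cite{KR18,KR25}. Proposition \ref{p:first} is a version of their results that is uniform in $K$. For finite $K$ and smooth $D$, a second-order expansion appears in the work of Roccaforte \cite{Roc}. The idea of evaluating the tangential part of a Brownian path at the time when its normal part is maximal comes from \cite{BL}.

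Section \ref{s:prelim} fixes the setting and states the theorems, which are proved in Section \ref{s:proofs}. Section \ref{s:examples} contains examples. The volume expansions are proved in Section \ref{s:appendix}.

We write $c$ for positive constants that may vary from line to line, and $f\asymp g$ if $c^{-1}g\le f\le cg$. Under $\P$ the process starts at $0$, and $\P_x$ is the law of $x+X$. All asymptotic statements in $t$ refer to $t\to0$.

\section{Preliminaries}\label{s:prelim}

Let $d\ge2$ and let $X$ be a L\'evy process in $\R^d$, so that $\E e^{i\la\xi,X_t\ra}=e^{-t\Psi(\xi)}$ with
\[
\Psi(\xi)=-i\la\gamma,\xi\ra+\la A\xi,\xi\ra+\int_{\R^d}\big(1-e^{i\la\xi,z\ra}+i\la\xi,z\ra\1_{\{|z|\le1\}}\big)\Pi(\mathrm dz).
\]
The Gaussian part $B$ of $X$ has covariance $2tA$ at time $t$. By \cite[Theorem 21.9]{Sato}, $X$ has bounded variation exactly when $A=0$ and $\int(|z|\wedge1)\Pi(\mathrm dz)<\infty$. In that case $X_t=bt+\sum_{s\le t}(X_s-X_{s-})$, and we call $b$ the drift. We say that $X$ is isotropic if its law is invariant under the orthogonal group $O(d)$. For a unit vector $u$ put $\overline{X^u}_t=\sup_{0\le s\le t}\la X_s,u\ra$.

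For a nonempty open set $D$ of finite volume, put $\delta_D(x)=\operatorname{dist}(x,D^c)$ and
\[
\tau_D=\inf\{t>0:X_t\notin D\},\qquad Q_D^X(t)=\int_D\P_x(\tau_D>t)\ud x .
\]
If $D$ has finite perimeter $P(D)$, let $S$ be the $(d-1)$-dimensional Hausdorff measure on its reduced boundary and $\nu$ the outer unit normal. Thus $S$ has mass $P(D)$, and $\int_D\dv v\ud x=\int\la v,\nu\ra\ud S$ for compactly supported Lipschitz fields $v$; see \cite{AFP}. Define
\[
\Lambda(t)=\int\E\big[\overline{X^{\nu(y)}}_t\wedge1\big]S(\mathrm dy).
\]
Our first theorem uses the following assumption.

\medskip
\noindent\textbf{(M) Minkowski condition.} $D$ is a nonempty open set of finite volume and finite perimeter, and
\[
\lim_{r\to0}r^{-1}\big|\{0<\delta_D\le r\}\big|=P(D).
\]

Every bounded Lipschitz open set satisfies \textbf{(M)}. More generally, so does every bounded open set whose boundary is a finite union of Lipschitz images of bounded subsets of $\R^{d-1}$ and has Hausdorff measure $P(D)$. Indeed, the $r$-neighbourhood of $\partial D$ then has volume $(2P(D)+o(1))r$ by \cite[3.2.39]{Fed}. Its inner and outer parts each have volume at least $(P(D)+o(1))r$, by lower semicontinuity of the total variation. See also \cite[Theorem 5]{ACV}.

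An open set is $C^{1,1}$ if near each boundary point it is, in suitable orthonormal coordinates, the region below the graph of a function with Lipschitz gradient. For a bounded $C^{1,1}$ open set, $\nu$ is Lipschitz on $\partial D$. Its differential $W=W_y$ exists at $S$-almost every $y$ and is a symmetric map of the tangent space. We extend it by $W\nu=0$ and put
\[
H=\tr W,\qquad \HH(D)=\int_{\partial D}H\ud S,\qquad |\partial D|=P(D).
\]
For the unit ball, $H=d-1$. Finally, let
\[
A_\nu=A-\frac{A\nu\otimes A\nu}{\la A\nu,\nu\ra}\quad\text{if }A\nu\ne0,\qquad A_\nu=A\quad\text{if }A\nu=0 .
\]

\begin{thm}\label{t:1}
Let $D$ satisfy \textbf{(M)} and let $X$ be any L\'evy process in $\R^d$.
\begin{enumerate}[(1)]
\item If $X$ has unbounded variation, then $t=o(\Lambda(t))$ and
\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{\Lambda(t)}=1 .
\]
\item If $X$ has bounded variation and drift $b$, then
\[
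\lim_{t\to0}\frac{|D|-Q_D^X(t)}{t}=\Per_X(D)+\int\la b,\nu\ra^+\ud S,
\]
where $\Per_X(D)=\int|D\setminus(D-z)|\,\Pi(\mathrm dz)<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:2}
Let $D$ be a bounded $C^{1,1}$ open set and let $X$ be any L\'evy process in $\R^d$. The integral
\[
\RR_X(D)=\int_{\R^d}\Big(|D\setminus(D-z)|-\int_{\partial D}\big(\la z,\nu\ra^+\wedge1\big)\ud S\Big)\Pi(\mathrm dz)
\]
converges absolutely, and
\[
|D|-Q_D^X(t)=\Lambda(t)+t\Big(\RR_X(D)-\frac12\int_{\partial D}\tr(A_\nu W)\ud S\Big)+o(t).
\]
\end{thm}

For the last theorem, let $K_t$ be the closure of $\{X_s:0\le s\le t\}$ and $M_t=\sup_{s\le t}|X_s|$. For a compact set $K$, let $\area(K)$ be the area of the convex hull of its projection on the first two coordinates. Put
\[
\mu(t)=\E\big[\overline{X^{e_1}}_t\wedge1\big],\qquad a(t)=\E\big[\area(K_t);\,M_t\le1\big].
\]

\begin{thm}\label{t:3}
Let $D$ be a bounded $C^{1,1}$ open set and let $X$ be an isotropic L\'evy process of unbounded variation. Then $a(t)\asymp\mu(t)^2$ for small $t$, and
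\[
|D|-Q_D^X(t)=|\partial D|\,\mu(t)+\RR_X(D)\,t-\frac{\HH(D)}{2\pi}\,a(t)+o(a(t)).
\]
\end{thm}

\begin{remark}
\begin{enumerate}[(1)]
\item Both limits in \cite[Theorem 2.1]{LP} are special cases of Theorem \ref{t:1}, since $b=0$ for a symmetric process.
\item For bounded variation, \cite{GPS} expresses the upper and lower limits of $t^{-1}(|D|-Q_D^X(t))$ as the constant in Theorem \ref{t:1}(2) plus a contribution from paths that exit $D$ on $\partial D$ and then return. In \cite{LP} this contribution is removed by proving that such exits do not occur. Theorem \ref{t:1}(2) applies whether or not they occur.
\item For $\Psi(\xi)=|\xi|^2$, Theorem \ref{t:2} gives the heat loss $2|\partial D|\sqrt{t/\pi}-\frac t2\HH(D)+o(t)$. These are the two terms of \cite{BL}, where a better remainder is obtained for $C^3$ boundaries.
\item If $A=0$, then $\mu(t)^2=o(t)$ by \eqref{e:doob} and Lemma \ref{l:jump} below. For pure jump processes the curvature term in Theorem \ref{t:3} therefore lies beyond the accuracy of Theorem \ref{t:2}. For stable processes on an interval, where there is no curvature, the term of order $t$ was found by Park \cite{Park}.
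\item Condition \textbf{(M)} cannot be weakened to finite perimeter, and Theorem \ref{t:2} fails for Lipschitz sets; see Example \ref{ex:sharp}.
\end{enumerate}
\end{remark}

\section{Proofs of Main Results}\label{s:proofs}

Throughout this section $D$ satisfies \textbf{(M)}. Let $\K$ be the space of compact subsets of $\R^d$ that contain $0$, with the Hausdorff metric $d_\K$. For $K\in\K$ put $\|K\|=\max_{k\in K}|k|$ and $h_K(u)=\max_{k\in K}\la k,u\ra$. Thus $\|K_t\|=M_t$ and $h_{K_t}(u)=\overline{X^u}_t$. Define
\begin{gather*}
E(K)=\{x\in D:x+K\not\subset D\},\qquad F(K)=|E(K)|,\\
L(K)=\int h_K(\nu)\ud S,\qquad G(K)=F(K)-\int(h_K(\nu)\wedge1)\ud S .
\end{gather*}
The functions $F$ and $G$ are bounded. They are Borel because $\{(x,K):x+K\subset D\}$ is open. Note that $F(\{0,z\})=|D\setminus(D-z)|$ and that $G(\{0,z\})$ is the integrand of $\RR_X(D)$.

\begin{lem}\label{l:rep}
For $t>0$ we have $|D|-Q_D^X(t)=\E F(K_t)=\Lambda(t)+\E G(K_t)$.
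\end{lem}
\begin{proof}
Fix $x\in D$ and let $\tau$ be the exit time of $x+X$ from $D$. If $\tau\le t$, then $x+X_\tau\notin D$ by right continuity, so $x+K_t\not\subset D$. Conversely, let $\tau_n=\inf\{s:\delta_D(x+X_s)<1/n\}$ and $\tau_\infty=\lim\tau_n$. On $\{x+K_t\not\subset D\}$ we have $\tau_\infty\le t$. On this event $X_{\tau_n}\to X_{\tau_\infty}$ a.s.\ by quasi-left-continuity, so $x+X_{\tau_\infty}\notin D$ and $\tau\le t$. Now integrate over $x$.
\end{proof}

\begin{lem}\label{l:basic}
Uniformly in $K\in\K$ and $z\in\R^d$,
\begin{gather}
|F(K)-F(\{0,z\})|+|G(K)-G(\{0,z\})|\le c\,\big(d_\K(K,\{0,z\})\wedge1\big),\label{e:lip}\\
\int(h_K(\nu)\wedge1)\ud S\asymp\|K\|\wedge1 .\label{e:comp}
\end{gather}
\end{lem}
\begin{proof}
Let $\delta=d_\K(K,\{0,z\})$ and $\Sigma=\{0<\delta_D\le\delta\}$. By \textbf{(M)}, $|\Sigma|\le c(\delta\wedge1)$. Choose $z'\in K$ with $|z-z'|\le\delta$. Then
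\[
E(K)\subset E(\{0,z\})\cup\Sigma\cup(\Sigma-z),\qquad E(\{0,z\})\subset E(K)\cup(\Sigma-z').
\]
Since also $|h_K(\nu)-\la z,\nu\ra^+|\le\delta$, we get \eqref{e:lip}.

For a unit vector $u$ we have $\int\la u,\nu\ra^+\ud S>0$. Otherwise $\partial_u\1_D\ge0$ as a distribution, so every mollification of $\1_D$ would be integrable and nondecreasing in the direction $u$, hence zero. By continuity the integral is bounded below on the unit sphere. Choose $u$ with $\|K\|u\in K$. Then $(\|K\|\wedge1)\la u,\nu\ra^+\le h_K(\nu)\wedge1\le\|K\|\wedge1$, which gives \eqref{e:comp}.
\end{proof}

For $\rho\in(0,1]$, let $X^{(\rho)}$ be $X$ with its jumps of length greater than $\rho$ deleted, and let $K_t^\rho$ be its closed range up to time $t$. The deleted jumps form a Poisson point process independent of $X^{(\rho)}$. Write $X^{(\rho)}=B+Z^{(\rho)}$. Then $Z^{(\rho)}$ is independent of $B$ and is the sum of a square integrable martingale and a linear drift. By Doob's inequality,
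\begin{equation}\label{e:doob}
\E\sup_{s\le t}|Z^{(\rho)}_s|^2\le8t\,\eta(\rho)+c_\rho t^2,\qquad\text{where }\ \eta(\rho)=\int_{|z|\le\rho}|z|^2\,\Pi(\mathrm dz).
\end{equation}

\begin{lem}\label{l:jump}
Let $\Phi:\K\to\R$ be bounded, Borel, and continuous at $\{0,z\}$ for every $z\in\R^d$, with $\Phi(\{0\})=0$. For each fixed $\rho$,
\[
\E\Phi(K_t)=\E\Phi(K_t^\rho)+t\int_{|z|>\rho}\Phi(\{0,z\})\,\Pi(\mathrm dz)+o(t).
\]
\end{lem}
\begin{proof}
Let $\lambda=\Pi(|z|>\rho)$, and split according to the number of deleted jumps in $[0,t]$. The event that there is none contributes $e^{-\lambda t}\E\Phi(K_t^\rho)$. This equals $\E\Phi(K_t^\rho)+o(t)$, because $\E\Phi(K_t^\rho)\to0$. Two or more jumps contribute $O(t^2)$. Exactly one jump occurs, with value in $\mathrm dz$, with probability $te^{-\lambda t}\Pi(\mathrm dz)$. In that case $d_\K(K_t,\{0,z\})\le\|K_t^\rho\|$, and $\|K_t^\rho\|\to0$ a.s. Dominated convergence finishes the proof.
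\end{proof}

By \eqref{e:lip}, the lemma applies to $F$ and $G$. Put $m(t)=\E[M_t\wedge1]$. Then $\Lambda(t)\asymp m(t)$ by \eqref{e:comp}.

\begin{lem}\label{l:m}
For each $r>0$, $\P(M_t>r)=O(t)$. If $X$ has unbounded variation, then $t=o(m(t))$.
\end{lem}
\begin{proof}
The first claim follows from Chebyshev's inequality for $X^{(1)}$, using \eqref{e:doob}, since a jump longer than $1$ occurs with probability $O(t)$. Lemma \ref{l:jump} with $\Phi(K)=\|K\|\wedge1$ gives $\liminf m(t)/t\ge\int(|z|\wedge1)\Pi(\mathrm dz)$. It remains to treat $A\ne0$. Choose a unit vector $u$ with $\la Au,u\ra>0$. Then $\la X_t,u\ra$ has a density bounded by $ct^{-1/2}$, so $m(t)\ge c\sqrt t$ for small $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:1}}]
By Proposition \ref{p:first} and \eqref{e:lip} with $z=0$, there is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that
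\begin{equation}\label{e:omega}
|F(K)-L(K)|\le\omega(\|K\|)\,\|K\|,\qquad K\in\K .
\end{equation}

(1) We have $G=F-L$ on $\{\|K\|\le1\}$. Hence, for $r\in(0,1)$,
\[
\big||D|-Q_D^X(t)-\Lambda(t)\big|\le\E|G(K_t)|\le\omega(r)\,m(t)+c\,\P(M_t>r).
\]
Divide by $\Lambda(t)\asymp m(t)$ and use Lemma \ref{l:m}. Let $t\to0$ and then $r\to0$.

(2) Finiteness of $\Per_X(D)$ follows from \eqref{e:lip}. Let $V_t$ be the total length of the jumps of $X^{(\rho)}$ in $[0,t]$. Then $|X^{(\rho)}_s-bs|\le V_t$ for $s\le t$. By \eqref{e:omega},
\[
\E\Big|F(K_t^\rho)-t\int\la b,\nu\ra^+\ud S\Big|\le t|b|\,\E\,\omega(\|K_t^\rho\|)+c\,\E V_t
=o(t)+ct\int_{|z|\le\rho}|z|\,\Pi(\mathrm dz),
\]
with $c$ independent of $\rho$. Apply Lemma \ref{l:jump} to $F$ and divide by $t$. Let $t\to0$ and then $\rho\to0$.
\end{proof}

\begin{remark}
The limit in part (1) holds for every c\`adl\`ag process with $X_0=0$ such that $m(t)>0$ and $\P(M_t>r)=o(m(t))$ for all $r>0$. To see this, fix a path, and let $K'\in\K$ be a finite subset of its range on $[0,t]$. The set of $x\in D$ for which $x+X$ exits $D$ by time $t$ lies between $E(K')$ and $E(K_t)$. Letting $K'\to K_t$ in \eqref{e:omega} shows that its volume is within $\omega(M_t)M_t$ of $L(K_t)$, and the proof above applies. For isotropic processes the tail condition follows from \cite[Assumption 1.1]{Sar}. Hence \cite[Theorem 1.1]{Sar} holds on all sets satisfying \textbf{(M)}, in particular on bounded $C^{1,\kappa}$ sets.
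\end{remark}

For the next two proofs, $D$ is bounded and $C^{1,1}$. We use the symmetric matrix
\[
N=N_y=W-H\,\nu\otimes\nu .
\]

\begin{proof}[\textbf{Proof of Theorem \ref{t:2}}]
By Corollary \ref{c:second}, $|G(K)|\le c(\|K\|^2\wedge1)$, so $\RR_X(D)$ converges absolutely. Put $\kappa=-\frac12\int\tr(A_\nu W)\ud S$. By Lemmas \ref{l:rep} and \ref{l:jump}, it is enough to show that
\begin{equation}\label{e:goal}
\limsup_{t\to0}\big|t^{-1}\E G(K_t^\rho)-\kappa\big|\le c\,\eta(\rho),
\end{equation}
with $c$ independent of $\rho$.

\emph{Step 1.} Let $K^B=\{B_s:0\le s\le1\}$, and let $p_y$ be a maximizer of $\la\cdot,\nu(y)\ra$ on $K^B$. We claim that, for $S$-a.e.\ $y$, the number $\la Np_y,p_y\ra$ is a.s.\ the same for all maximizers, and
\begin{equation}\label{e:gauss}
\E\la Np_y,p_y\ra=2\tr(AN)-\tr(A_\nu W).
\end{equation}

Suppose that $\sigma=\la A\nu,\nu\ra>0$. Let $\beta=\la B,\nu\ra$ and $B'=B-\sigma^{-1}\beta A\nu$. These Brownian motions are independent, $\beta_s$ has variance $2\sigma s$, and $B'_s$ has covariance $2sA_\nu$. The maximum of $\beta$ on $[0,1]$ is a.s.\ attained at a single time $\theta$. We have $\E\theta=\frac12$ by time reversal, and $\E\beta_\theta^2=2\sigma$ by the reflection principle. Since $p_y=\sigma^{-1}\beta_\theta A\nu+B'_\theta$,
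\[
\E[p_y\otimes p_y]=2\sigma^{-1}A\nu\otimes A\nu+A_\nu=2A-A_\nu .
\]
As $A_\nu\nu=0$, this gives \eqref{e:gauss}.

The remaining points form the zero set of the Lipschitz map $y\mapsto A\nu(y)$. Its differential $AW$ vanishes a.e.\ on that set, and then $NA=0$. Since $K^B$ lies in the range of $A$, we get $Np=0$ for all $p\in K^B$, and both sides of \eqref{e:gauss} vanish. This proves the claim.

The divergence theorem on $\partial D$, applied to the Lipschitz field $A\nu$, gives $\int\tr(AW)\ud S=\int H\la A\nu,\nu\ra\ud S$. That is, $\int\tr(AN)\ud S=0$. Hence the random variable $\Theta=\frac12\int\la N_yp_y,p_y\ra S(\mathrm dy)$ has mean $\kappa$.

\emph{Step 2.} Let $Z^*_t=t^{-1/2}\sup_{s\le t}|Z^{(\rho)}_s|$. For $\rho'<\rho$, the processes $Z^{(\rho)}$ and $Z^{(\rho')}$ agree on $[0,t]$ with probability $1-O(t)$. So \eqref{e:doob} gives $\limsup\P(Z^*_t>\eps)\le8\eta(\rho')/\eps^2$. Letting $\rho'\to0$, we see that $Z_t^*\to0$ in probability.

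Let $\widehat K_t$ be the closure of $\{B_s+t^{-1/2}Z^{(\rho)}_{ts}:0\le s\le1\}$. Then $\sqrt t\,\widehat K_t$ has the law of $K_t^\rho$, and $d_\K(\widehat K_t,K^B)\le Z_t^*$. By Step 1 and Fubini's theorem, $K^B$ a.s.\ satisfies the hypothesis of Corollary \ref{c:second}. Passing to a.s.\ convergent subsequences, we conclude that
\[
\Theta_t:=t^{-1}G(\sqrt t\,\widehat K_t)\longrightarrow\Theta\quad\text{in probability}.
\]
Moreover, $|\Theta_t|\le c\|K^B\|^2+c(Z_t^*)^2$. Thus $\E[\Theta_t;Z_t^*\le1]\to\kappa$ by dominated convergence, while $\limsup\E[|\Theta_t|;Z_t^*>1]\le c\eta(\rho)$ by \eqref{e:doob}. This proves \eqref{e:goal}.
\end{proof}

For a function $\Phi$ on $\K$, let $\Phi^\circ(K)=\int_{O(d)}\Phi(UK)\ud U$, where $\mathrm dU$ is the Haar probability measure. To a pair $(K,z)\in\K\times\R^d$ we attach the numbers
\begin{equation}\label{e:rd}
r=\|K\|\vee|z|,\qquad\delta=d_\K(K,\{0,z\})\le r .
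\end{equation}
Every planar projection of $K$ lies in the disc of radius $\|K\|$ about $0$, and within distance $\delta$ of a line through $0$. Therefore
\begin{equation}\label{e:area}
\area^\circ(K)\1_{\{\|K\|\le1\}}\le4(r\wedge1)(\delta\wedge1).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t:3}}]
Write $m=m(t)$, and take $t$ so small that $m\le\frac14$. We know that $\Lambda(t)=|\partial D|\mu(t)\asymp m$ and $t=o(m)$. We cut the jumps at the level $\rho=m$.

\emph{Step 1.} The exponent $\Psi$ is real. For $|\xi|\le1/(2m)$,
\[
1-e^{-t\Psi(\xi)}=\E[1-\cos\la\xi,X_t\ra]\le(2\vee|\xi|)\,m\le\tfrac12 ,
\]
so $t\Psi(\xi)\le\log2$. Averaging over this ball gives
\begin{equation}\label{e:pruitt}
t\tr A+t\int(|z|^2\wedge m^2)\,\Pi(\mathrm dz)\le cm^2 .
\end{equation}
Let $V=\|K_t^m\|$. Each coordinate of $X^{(m)}$ is a symmetric martingale. By \eqref{e:pruitt}, at time $t$ it has variance at most $cm^2$ and fourth cumulant at most $cm^4$. Hence $\E V^4\le cm^4$ by Doob's inequality.

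Let $(z_j)$ be the jumps longer than $m$ in $[0,t]$. Their mean number is at most $c$ by \eqref{e:pruitt}, and $M_t\ge|z_j|/2$ for each $j$. Restricting $\E[M_t\wedge1]$ to the event that there is exactly one such jump, we obtain
\begin{equation}\label{e:big}
t\int_{|z|>m}(|z|\wedge1)\,\Pi(\mathrm dz)\le cm .
\end{equation}

\emph{Step 2.} Let $z$ be a longest jump among the $z_j$, with $z=0$ if there is none, and let $\sum'$ denote summation over the other jumps. Put
\[
\zeta_j=|z_j|\wedge1,\qquad\hat r=V+\sum\zeta_j,\qquad\hat\delta=V+{\sum}'\zeta_j .
\]
For the pair $(K_t,z)$ we have $r\wedge1\le\hat r$ and $\delta\wedge1\le\hat\delta$. For each index $j$ in $\sum'$ we have $\hat r\le2(\hat r-\zeta_j)$. The Mecke formula for Poisson processes therefore gives, for $k=1,2$,
\begin{equation}\label{e:mecke}
\E[\hat\delta\,\hat r^k]\le\E[V\hat r^k]+2^k\,\E\sum_j\zeta_j(\hat r-\zeta_j)^k
=\E[V\hat r^k]+2^k\,\E[\hat r^k]\;t\!\int_{|w|>m}(|w|\wedge1)\,\Pi(\mathrm dw).
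\end{equation}
The sum $\sum\zeta_j$ is independent of $V$. Its mean is at most $cm$ by \eqref{e:big}, and its variance is at most $t\int(|w|^2\wedge1)\Pi(\mathrm dw)$. It follows that
\begin{equation}\label{e:mom}
\E[\hat\delta\,\hat r]\le cm^2,\qquad\E[\hat\delta\,\hat r^2]\le c(m^3+mt)=o(m^2).
\end{equation}

\emph{Step 3.} Let $\Phi(K)=G^\circ(K)+\frac{\HH(D)}{2\pi}\area^\circ(K)\1_{\{\|K\|\le1\}}$. By isotropy,
\[
\E\Phi(K_t)=|D|-Q_D^X(t)-|\partial D|\mu(t)+\frac{\HH(D)}{2\pi}a(t),\qquad
\int\Phi(\{0,w\})\,\Pi(\mathrm dw)=\RR_X(D).
\]
For every $\eps>0$ there is $c_\eps$ such that all pairs $(K,z)$ satisfy
\begin{equation}\label{e:key}
|\Phi(K)-\Phi(\{0,z\})|\le(\delta\wedge1)\big(\eps(r\wedge1)+c_\eps(r\wedge1)^2\big).
\end{equation}
For small $r$ this is Proposition \ref{p:third}. For $r$ bounded away from zero it follows from \eqref{e:lip} and \eqref{e:area}. Applying \eqref{e:key} to $(K_t,z)$ and to the pairs $(\{0,w\},0)$, we get
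\[
\Big|\Phi(K_t)-\sum_j\Phi(\{0,z_j\})\Big|\le2\hat\delta(\eps\hat r+c_\eps\hat r^2),\qquad
t\int_{|w|\le m}|\Phi(\{0,w\})|\,\Pi(\mathrm dw)\le c(\eps+c_\eps m)m^2 .
\]
The second bound uses \eqref{e:pruitt}. The sum over $j$ has mean $t\int_{|w|>m}\Phi(\{0,w\})\Pi(\mathrm dw)$. Since $\eps$ is arbitrary, \eqref{e:mom} yields $\E\Phi(K_t)=t\RR_X(D)+o(m^2)$.

\emph{Step 4.} It remains to show that $a(t)\asymp m^2$. The upper bound follows from \eqref{e:area} and \eqref{e:mom}. For the lower bound, let $\xi$ and $\xi'$ be the planar projections of $X_{t/2}$ and $X_t-X_{t/2}$. Then $\area(K_t)\ge\frac12|\det(\xi,\xi')|$. Also, $M_t\le1$ if each half of the path stays within distance $\frac12$ of its starting point. By independence and isotropy,
\[
a(t)\ge\pi^{-1}\big(\E[\,|\xi|;M_{t/2}\le\tfrac12]\big)^2 .
\]
Let $Y$ be the first coordinate of $X$. L\'evy's maximal inequality gives $\E[|Y_{t/2}|\wedge1]\ge\mu(t/2)$, and $\mu(t/2)\ge\mu(t)/2$ by subadditivity. By Lemma \ref{l:m}, the expectation in the last display is at least $\mu(t)/2-O(t)\ge cm$.
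\end{proof}

\section{Examples}\label{s:examples}

In the first two examples, $D$ is bounded and $C^{1,1}$, $Y$ is the first coordinate of $X$, and $\overline Y$ is its running supremum.

\begin{example}[Isotropic stable processes]\label{ex:stable}
We prove \eqref{e:stable}. Molchanov and Wespi \cite[Section 2]{MW} showed that, for the process in $\R^j$ with exponent $|\xi|^\alpha$, $1<\alpha\le2$, the convex hull of the path on $[0,1]$ has mean volume
\[
\frac{\Gamma(1-1/\alpha)^j\,\Gamma(1/\alpha)^j}{\pi^j\,\Gamma(1+j/\alpha)}
\]
times the volume of the unit ball of $\R^j$. The cases $j=1,2$ give
\[
\E\overline Y_1=\frac\alpha\pi\Gamma\Big(1-\frac1\alpha\Big),\qquad
\E\,\area(K_1)=\frac{\pi}{\sin^2(\pi/\alpha)\,\Gamma(1+2/\alpha)} .
\]
By scaling and monotone convergence, $t^{-2/\alpha}a(t)\to\E\,\area(K_1)$ and $m(t)\asymp t^{1/\alpha}$.

We now remove the truncation in $\mu$. We have $\mu(t)=t^{1/\alpha}\E\overline Y_1-\E\Phi(K_t)$, where $\Phi(K)=(h_K(e_1)-1)^+$. This function is $1$-Lipschitz and vanishes for $\|K\|\le1$. In the notation of the last proof,
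\[
\Big|\Phi(K_t)-\sum_j\Phi(\{0,z_j\})\Big|\le2\Big(V+{\sum}'|z_j|\Big)\hat r^2 ,
\]
because the left side is zero when $\hat r<1$. Since $\alpha>1$, we have $t\int_{|w|>m}|w|\,\Pi(\mathrm dw)\le cm$. The computation in \eqref{e:mecke} then shows that the right side has mean $o(m^2)$. Hence
\[
\mu(t)=t^{1/\alpha}\,\E\overline Y_1-t\int(\la z,e_1\ra-1)^+\,\Pi(\mathrm dz)+o(t^{2/\alpha}).
\]
By isotropy, $\RR_X(D)-|\partial D|\int(\la z,e_1\ra-1)^+\Pi(\mathrm dz)=\mathcal P_\alpha(D)$. Now \eqref{e:stable} follows from Theorem \ref{t:3}.
\end{example}

\begin{example}[The Cauchy process]
Let $\Psi(\xi)=|\xi|$. We show that
\begin{equation}\label{e:cauchy}
|D|-Q_D^X(t)=\frac{|\partial D|}{\pi}\,t\log\frac1t+\Big(\frac{2|\partial D|}{\pi}+\RR_X(D)\Big)t+o(t).
\end{equation}
Let $Y'$ be the first coordinate of $X^{(\rho)}$. As $Y'$ is an integrable L\'evy process, it satisfies $\E\sup_{s\le t}Y'_s=\int_0^ts^{-1}\E[(Y'_s)^+]\ud s$. This is the continuous-time form of Kac's formula \cite{Kac} for the mean maximum of a random walk. Since $x-x\wedge1\le x^2$ for $x\ge0$, truncating the random variables at $1$ changes each side by at most $4t\eta(\rho)$.

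By Lemma \ref{l:jump}, passing from $Y'$ to $Y$ adds $t\int_{|z|>\rho}(\la z,e_1\ra^+\wedge1)\Pi(\mathrm dz)+o(t)$ to the mean of the truncated supremum. The same proof shows that it adds the same amount to $\E[(Y'_t)^+\wedge1]$. Letting $\rho\to0$, we obtain
\[
\mu(t)=\int_0^ts^{-1}\,\E[Y_s^+\wedge1]\ud s+o(t).
\]
Here $\E[Y_s^+\wedge1]=\frac1\pi\int_0^1\arctan(s/u)\ud u=\frac s\pi(1+\log\frac1s)+O(s^3)$. Thus $\mu(t)=\frac t\pi(2+\log\frac1t)+o(t)$, and Theorem \ref{t:2} gives \eqref{e:cauchy}.

The leading terms of \eqref{e:stable} and \eqref{e:cauchy} are due to Park and Song \cite{PS}.
\end{example}

\begin{example}[Singular jump measures]
Let $X$ be any nonzero symmetric $\alpha$-stable process, $1<\alpha\le2$, and let $D$ be a bounded Lipschitz open set. The process $\la X,\nu\ra$ is $\Psi(\nu)^{1/\alpha}$ times a process with exponent $|\xi|^\alpha$. Theorem \ref{t:1} and monotone convergence give
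\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{t^{1/\alpha}}=\frac\alpha\pi\Gamma\Big(1-\frac1\alpha\Big)\int_{\partial D}\Psi(\nu)^{1/\alpha}\ud S .
\]
This includes $\Psi(\xi)=\sum_i|\xi_i|^\alpha$ with $\alpha<2$, whose jumps are parallel to the coordinate axes.
\end{example}

\begin{example}[The assumptions on $D$]\label{ex:sharp}
Let $\Psi(\xi)=|\xi|^2$.

(i) The open set $D=\{|x|<1,\ x_d\ne0\}$ has the same reduced boundary as the ball. By continuity of the paths, its heat loss is the sum of the losses of two half-balls. Applying Theorem \ref{t:1} to these shows that $(|D|-Q_D^X(t))/\Lambda(t)$ has a limit greater than $1$.

(ii) For the unit square, $Q_D^X(t)=(1-4\sqrt{t/\pi})^2+o(t)$ by independence of the coordinates. Hence $|D|-Q_D^X(t)=\Lambda(t)-16t/\pi+o(t)$, although $W=0$ almost everywhere.
\end{example}

\section{Appendix}\label{s:appendix}

The results of this section are deterministic. They use only the notation of Section \ref{s:proofs}.

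\subsection{The first-order expansion}

\begin{prop}\label{p:first}
If $D$ satisfies \textbf{(M)}, then $F(K)=L(K)+o(\|K\|)$ as $\|K\|\to0$, uniformly in $K\in\K$.
\end{prop}
\begin{proof}
The set $\{K\in\K:\|K\|=1\}$ is compact, and $L$ is continuous and homogeneous. So it suffices to prove that $F(r_nK_n)/r_n\to L(K)$ whenever $r_n\to0$, $\|K_n\|=1$ and $K_n\to K$. We write $r=r_n$.

\emph{Step 1: the lower bound.} Take $k_1,\dots,k_l\in K$ and $k_i^n\in K_n$ with $k_i^n\to k_i$. Take nonnegative $\varphi_i\in C_c^1(\R^d)$ with $\sum\varphi_i\le1$. For all $x$,
\[
\1_{E(rK_n)}(x)\ge\sum_i\varphi_i(x)\big(\1_D(x)-\1_D(x+rk_i^n)\big).
\]
Therefore
\[
\frac{F(rK_n)}{r}\ge\sum_i\int_D\frac{\varphi_i(x)-\varphi_i(x-rk_i^n)}{r}\ud x\longrightarrow\sum_i\int\varphi_i\la k_i,\nu\ra\ud S .
\]
The supremum of the right side over $(\varphi_i)$ is $\int\max_i\la k_i,\nu\ra^+\ud S$. Letting $\{k_i\}$ increase to a dense subset of $K$ gives $\liminf F(rK_n)/r\ge L(K)$.

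\emph{Step 2: boundary layers.} Fix $\eta>0$. Choose $v\in C_c^1(\R^d;\R^d)$ with $|v|\le1$ and $\int|v-\nu|\ud S\le\eta$. Let $g:\R^d\to(0,2]$ be Lipschitz, and put $w_r=\min(\delta_D/r,g)$. Then $w_r\to g\1_D$ boundedly. Since $\int\dv(w_rv)\ud x=0$ and $\nabla\delta_D=0$ a.e.\ on $D^c$,
\begin{equation}\label{e:layer}
-\frac1r\int_{\{0<\delta_D\le rg\}}\la\nabla\delta_D,v\ra\ud x
=\int w_r\dv v\ud x+\int_{\{\delta_D>rg\}}\la\nabla g,v\ra\ud x
\longrightarrow\int g\la v,\nu\ra\ud S .
\end{equation}
Let $f=1+\la\nabla\delta_D,v\ra\ge0$. By \textbf{(M)} and \eqref{e:layer} with $g=2$, we have $\limsup r^{-1}\int_{\{0<\delta_D\le2r\}}f\ud x\le2\eta$. Writing $1=f-\la\nabla\delta_D,v\ra$ and using \eqref{e:layer} again, we get
\begin{equation}\label{e:layer2}
\limsup_{r\to0}r^{-1}\big|\{0<\delta_D\le rg\}\big|\le\int g\ud S+2\eta .
\end{equation}
Put $b_r=|\nabla\delta_D+v|\1_{\{0<\delta_D\le2r\}}$. As $b_r^2\le2f$, the Cauchy--Schwarz inequality gives
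\begin{equation}\label{e:br}
\limsup_{r\to0}r^{-1}\int b_r\ud x\le\sqrt{8P(D)\eta}.
\end{equation}

\emph{Step 3: the upper bound.} Fix $\eps\in(0,\frac14)$ and an $\eps$-net $k_1,\dots,k_l\in K$ of $K$. Let $n$ be large and $x\in E(rK_n)$. Then $0<\delta_D(x)\le r$, and $\delta_D(x+rk_i)\le2\eps r$ for some $i$. The segment from $x$ to $x+rk_i$ lies in $\{\delta_D\le2r\}$. Almost everywhere on that set, $-\la\nabla\delta_D,k_i\ra\le h_K(v)+b_r$. Integrate along the segment and use the uniform continuity of $h_K(v)$. For a.e.\ $x\in E(rK_n)$ we obtain
\[
\frac{\delta_D(x)}r\le h_K(v(x))+3\eps+\sum_{i=1}^l\int_0^1b_r(x+srk_i)\ud s .
\]
The last sum exceeds $\eps$ on a set of volume at most $l\eps^{-1}\int b_r\ud x$. Apply \eqref{e:br}, and \eqref{e:layer2} with $g=h_K(v)+4\eps$. This gives
\[
\limsup_{n\to\infty}\frac{F(rK_n)}r\le L(K)+4\eps P(D)+3\eta+l\eps^{-1}\sqrt{8P(D)\eta}.
\]
Let $\eta\to0$ and then $\eps\to0$.
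\end{proof}

\subsection{The second-order expansion}

From now on $D$ is bounded and $C^{1,1}$. Let $\pi_y$ be the orthogonal projection on $\nu(y)^\perp$. We use the following standard facts, valid for some $R>0$ independent of $y\in\partial D$.
\begin{enumerate}[(a)]
\item There is a function $\phi_y$ on $\nu(y)^\perp$ with $\phi_y(0)=0$, $\nabla\phi_y(0)=0$ and $\nabla\phi_y$ Lipschitz uniformly in $y$, such that for $|w|<R$ we have $y+w\in D$ if and only if $\la w,\nu\ra+\phi_y(\pi_yw)<0$.
\item We have $\|W\|\le1/R$. The map $(y,s)\mapsto y-s\nu(y)$ is a Lipschitz bijection from $\partial D\times(0,R)$ onto $\{0<\delta_D<R\}$, with $\delta_D(y-s\nu)=s$ and Jacobian $\det(I-sW_y)$.
\end{enumerate}
The normal to the graph in (a) is $(\nu+\nabla\phi_y)/(1+|\nabla\phi_y|^2)^{1/2}$. Hence $\nabla\phi_y(u)=W_yu+o(|u|)$ wherever $W_y$ exists. On the remaining null set we put $W_y=0$.

\begin{lem}\label{l:exact}
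There are $r_0\in(0,1)$ and $C^1$ functions $q_y$ on $\{|k|\le r_0\}$, $y\in\partial D$, such that for $\|K\|\le r_0$,
\[
G(K)=\int T_y(K)\,S(\mathrm dy),\qquad T_y(K)=\max_{k\in K}\big(\la k,\nu\ra+q_y(k)\big)-h_K(\nu).
\]
For $S$-a.e.\ $y$, with $c$ independent of $y$,
\begin{equation}\label{e:q}
q_y(0)=0,\qquad|\nabla q_y(k)|\le c|k|,\qquad\nabla q_y(k)=N_yk+o(|k|)\quad\text{as }k\to0 .
\end{equation}
\end{lem}
\begin{proof}
Let $s_y(k)=\la k,\nu\ra+\phi_y(\pi_yk)$. Choose $r_0<1\wedge(R/2)$ so that $|s_y(k)|<R/2$ for $|k|\le r_0$. We have $E(K)\subset\{0<\delta_D<R/2\}$. For $0<s<R/2$, fact (a) shows that $y-s\nu\in E(K)$ if and only if $s\le\max_Ks_y$, and this maximum is nonnegative. The function $J_y(s)=\int_0^s\det(I-uW_y)\ud u$ is increasing on $(-R,R)$. So (b) gives
\[
F(K)=\int\max_{k\in K}J_y(s_y(k))\,S(\mathrm dy).
\]
Set $q_y(k)=J_y(s_y(k))-\la k,\nu\ra$. Then
\[
\nabla q_y(k)=\det(I-s_y(k)W_y)\big(\nu+\nabla\phi_y(\pi_yk)\big)-\nu .
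\]
The determinant equals $1-H\la k,\nu\ra+O(|k|^2)$, and \eqref{e:q} follows.
\end{proof}

\begin{cor}\label{c:second}
We have $|G(K)|\le c(\|K\|^2\wedge1)$ on $\K$. Suppose that $K_n\to K$ in $\K$ and $0<\eps_n\to0$. Suppose also that, for $S$-a.e.\ $y$, the number $\la N_yp_y,p_y\ra$ is the same for all maximizers $p_y$ of $\la\cdot,\nu(y)\ra$ on $K$. Then
\[
\eps_n^{-2}G(\eps_nK_n)\longrightarrow\frac12\int\la N_yp_y,p_y\ra\,S(\mathrm dy).
\]
\end{cor}
\begin{proof}
The bound follows from $|T_y(K)|\le\max_K|q_y|\le c\|K\|^2$ and the boundedness of $G$. Let $p_n$ maximize $\la\cdot,\nu\ra$ on $\eps_nK_n$, and let $p_n'$ maximize $\la\cdot,\nu\ra+q_y$ there. Then $q_y(p_n)\le T_y(\eps_nK_n)\le q_y(p_n')$. All limit points of $p_n/\eps_n$ and $p_n'/\eps_n$ maximize $\la\cdot,\nu\ra$ on $K$. Since $q_y(k)=\frac12\la N_yk,k\ra+o(|k|^2)$, dominated convergence gives the limit.
\end{proof}

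\subsection{Rotational averages near two-point sets}

\begin{prop}\label{p:third}
Let $r$ and $\delta$ be as in \eqref{e:rd}. As $r\to0$, uniformly in $(K,z)$,
\[
G^\circ(K)-G^\circ(\{0,z\})+\frac{\HH(D)}{2\pi}\,\area^\circ(K)=o(r\delta).
\]
\end{prop}
\begin{proof}
We may assume that $\delta>0$. Fix $y$ for which \eqref{e:q} holds, and drop it from the notation. The function $q_0(k)=\frac12\la Nk,k\ra$ also satisfies \eqref{e:q}. Fix a unit vector $e\perp\nu$. Let $R_\psi$ be the rotation in the plane of $e$ and $\nu$ with $R_\psi e=e\cos\psi+\nu\sin\psi$.

\emph{Step 1: reduction.} For a compact set $C$ and $\lambda\in[0,1]$, let $p_\lambda(C)$ be the lexicographically least maximizer of $\la\cdot,\nu\ra+\lambda q$ on $C$. The maximum is a convex function of $\lambda$ with subgradient $q(p_\lambda(C))$. Hence $T(C)=\int_0^1q(p_\lambda(C))\ud\lambda$, and
\[
T^\circ(K)-T^\circ(\{0,z\})=\int_0^1I(\lambda,q)\ud\lambda,\qquad
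I(\lambda,q)=\int\big[q(p_\lambda(UK))-q(p_\lambda(U\{0,z\}))\big]\ud U .
\]

Support functions are differentiable almost everywhere. So, for each compact $C$ and a.e.\ $U$, the function $\la\cdot,\nu\ra$ has a unique maximizer on $UC$. The law of $p=p_0(UK)$ under $\mathrm dU$ is therefore invariant under the stabilizer of $\nu$. It follows that
\[
\int q_0(p)\ud U=\frac H2\int\big(\la p,e\ra^2-\la p,\nu\ra^2\big)\ud U .
\]
Replace $U$ by $R_\psi U$ and average over $\psi\in[0,2\pi]$. The function $h(\psi)=h_{R_\psi UK}(\nu)$ is the support function of the projection of $UK$ on the plane of $e$ and $\nu$. We have $\la p,\nu\ra=h(\psi)$ and, for a.e.\ $\psi$, $|\la p,e\ra|=|h'(\psi)|$. A compact convex planar set with support function $h$ has area $\frac12\int_0^{2\pi}(h^2-h'^2)\ud\psi$. Thus $\int q_0(p)\ud U=-\frac H{2\pi}\area^\circ(K)$. Since $\area^\circ(\{0,z\})=0$, we conclude that
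\begin{equation}\label{e:red}
T^\circ(K)-T^\circ(\{0,z\})+\frac H{2\pi}\area^\circ(K)=\int_0^1\big[I(\lambda,q)-I(0,q_0)\big]\ud\lambda .
\end{equation}
By dominated convergence in $\lambda$ and $y$, it suffices to prove the following for every $q$ satisfying \eqref{e:q}.
\begin{enumerate}[(i)]
\item For small $r$, $|I(\lambda,q)|\le cr\delta$, uniformly in $\lambda$ and $y$.
\item Every sequence $(K_n,z_n)$ with $r_n\to0$ has a subsequence, not depending on $y$, $q$ or $\lambda$, along which $I_n(\lambda,q)/(r_n\delta_n)$ converges. The limit is independent of $\lambda$ and depends on $q$ only through $N$.
\end{enumerate}

\emph{Step 2: $\delta$ comparable to $r$.} If $\delta/r$ is bounded below, (i) follows from $|q(k)|\le c|k|^2$. If $\delta_n/r_n$ has a positive limit, pass to a subsequence with $K_n/r_n\to K_*$ and $z_n/r_n\to z_*$. For a.e.\ $U$, uniqueness of the maximizer gives $p_\lambda(UK_n)/r_n\to p_0(UK_*)$, and likewise for $\{0,z_n\}$. Hence
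\[
r_n^{-2}I_n(\lambda,q)\longrightarrow\int\big[q_0(p_0(UK_*))-q_0(p_0(U\{0,z_*\}))\big]\ud U,
\]
which proves (ii) in this case.

\emph{Step 3: proof of (i) when $r$ and $\delta/r$ are small.} Rotating $(K,z)$ does not change $I$, so we may take $z=|z|e$. We have $r-\delta\le|z|\le r$. The set $K$ is a disjoint union $K^0\cup(z+K^1)$, where $K^0$ and $K^1$ are nonempty compact subsets of $\{|k|\le\delta\}$. Let $\chi$ be the indicator of $p_\lambda(UK)\in U(z+K^1)$, and $\chi'$ the indicator of $p_\lambda(U\{0,z\})=Uz$. Then $I=I'+I''$, where
\[
I'=\int\big[q(p_\lambda(UK))-q(\chi Uz)\big]\ud U,\qquad I''=\int(\chi-\chi')\,q(Uz)\ud U .
\]
The integrand of $I'$ is $O(r\delta)$ by \eqref{e:q}. To estimate $I''$, put
\[
f(k)=\la Uk,\nu\ra+\lambda q(Uk),\qquad u=f(z),\qquad g=\max_{z+K^1}f-\max_{K^0}f-u .
\]
By \eqref{e:q},
\begin{equation}\label{e:g}
g=h_{UK^1}(\nu)-h_{UK^0}(\nu)+O(r\delta),\qquad\text{so that }|g|\le3\delta .
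\end{equation}
We have $\chi=\1_{\{u+g>0\}}$ if $u+g\ne0$, and $\chi'=\1_{\{u>0\}}$ if $u\ne0$. In particular, $\chi=\chi'$ unless $|u|\le3\delta$.

Write $U=U_1R_\psi U_2$ with independent factors, where $U_1$ and $U_2$ are Haar distributed on the stabilizers of $\nu$ and $e$, and $\psi$ has density $c_d\cos^{d-2}\psi$ on $(-\frac\pi2,\frac\pi2)$. This $U$ is Haar distributed, because $U_1R_\psi e$ is uniform on the sphere. For fixed $U_1$ and $U_2$,
\begin{equation}\label{e:u}
u(\psi)=|z|\sin\psi+O(r^2),\qquad u'(\psi)=|z|\cos\psi+O(r^2).
\end{equation}
Hence $J=\{\psi:|u(\psi)|\le3\delta\}$ is an interval contained in $\{|\psi|\le c(\delta/r+r)\}$. On it $u'\ge r/2$, and $u$ maps $J$ onto $[-3\delta,3\delta]$. So $J$ has length at most $12\delta/r$. The $\psi$-integral in $I''$ is therefore $O(r\delta)$, uniformly in $U_1$ and $U_2$. This proves (i).

\emph{Step 4: proof of (ii) when $\delta_n/r_n\to0$.} Rotate all the $z_n$ to one fixed direction, and pass to a subsequence along which $K_n^0/\delta_n$ and $K_n^1/\delta_n$ converge in the Hausdorff metric. This subsequence does not depend on $y$. After one more rotation, we have $z_n=|z_n|e$ and $K_n^i/\delta_n\to C^i$ for $i=0,1$.

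Consider $I_n'$. If $\la Ue,\nu\ra<0$, then eventually $\chi=0$, and the integrand is $O(\delta_n^2)=o(r_n\delta_n)$. If $\la Ue,\nu\ra>0$, then eventually $\chi=1$ and $p_\lambda(UK_n)=Uz_n+\delta_nw_n$. Here $w_n$ maximizes $\la\cdot,\nu\ra$ on $UK_n^1/\delta_n$ up to an error $O(r_n)$. So $w_n\to p_0(UC^1)$ for a.e.\ such $U$. By \eqref{e:q} and dominated convergence,
\[
\frac{I_n'}{r_n\delta_n}\longrightarrow\int_{\{\la Ue,\nu\ra>0\}}\la NUe,\,p_0(UC^1)\ra\ud U .
\]

For $I_n''$, fix $U_1$ and $U_2$. Put $U_0=U_1U_2$ and $g_*=h_{U_0C^1}(\nu)-h_{U_0C^0}(\nu)\in[-2,2]$. The intervals $J_n$ shrink to $0$. By \eqref{e:q}, \eqref{e:g} and \eqref{e:u}, uniformly on $J_n$,
\[
u'/r_n\to1,\qquad g/\delta_n\to g_*,\qquad r_n^{-2}q(Uz_n)\cos^{d-2}\psi\to q_0(U_0e).
\]
Use $s=u(\psi)/\delta_n\in[-3,3]$ as the variable of integration. For a.e.\ $s$ we have $\chi-\chi'\to\1_{\{s>-g_*\}}-\1_{\{s>0\}}$, and this limit has integral $g_*$. The bound in Step 3 allows us to integrate over $U_1$ and $U_2$, which gives
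\[
\frac{I_n''}{r_n\delta_n}\longrightarrow c_d\iint g_*\,q_0(U_1U_2e)\ud U_1\ud U_2 .
\]
Neither limit depends on $\lambda$, and both depend on $q$ only through $N$. This proves (ii). Integrating \eqref{e:red} over $\partial D$ completes the proof.
\end{proof}

\end{document}
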